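# The optimal redundancy of codes for reconstruction from substring spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic minimum redundancy of a $q$-ary code of length $n$ whose words can be recovered from the multiset of their length-$L$ substrings. If $L-\log_q n\to\infty$ and $2\log_q n-L\to\infty$, it equals
$$(1+o(1))\,\frac{q-1}{4\ln q}\cdot\frac{n^2}{q^L}.$$
We attain this value with deterministic polynomial-time encoders and decoders. Repeat-free codes, the standard tool for the problem, need asymptotically at least twice as much redundancy.

## 1. Introduction

Fix $q\ge2$ and $\Sigma=\{0,\dots,q-1\}$, and write $\log=\log_q$. Implied constants may depend on $q$. Let $2\le L\le n$. The *reads* of a word $x$ are its length-$L$ substrings, and its *spectrum* $M_L(x)$ is the multiset of its reads.

An *$L$-reconstruction code* is a set $\mathcal C\subseteq\Sigma^n$ of words with distinct spectra. Its redundancy is $n-\log|\mathcal C|$. If $P(n,L)$ is the number of distinct spectra, the optimal redundancy is
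$$r(n,L)=n-\log P(n,L).$$
We call a code *efficient* if encoding, and decoding from the spectrum, take deterministic worst-case time polynomial in $n$. Throughout,
$$k=L-1,\qquad \alpha=\frac n{q^L},\qquad \Lambda=\frac{(q-1)n^2}{4q^L}.$$

### Previous results

A word is *repeat-free* if its length-$k$ substrings are distinct. Such a word is determined by its spectrum (Ukkonen [11]).

- For $q=2$, Gabrys and Milenkovic [8] gave an encoder with two redundant bits for $L\ge2\log n+4$. They also gave one of rate $1-o(1)$ for $L\ge\log n+2\log\log n+8$.
- Elishco, Gabrys, Yaakobi and Médard [7] constructed encoders into repeat-free words. Bar-Lev, Kobovich, Leitersdorf and Yaakobi [3] obtained one redundant symbol for $L\ge2\lceil\log n\rceil+2$, in polynomial average time.
- The local lemma gives $r(n,L)=O(n^2/q^L)$ when $L\alpha$ is below a small constant (Yehezkeally and Polyanskii [14]; see also [7]). This is an existence result.
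- Below $2\log n$, the best efficient codes I know of are those of Yehezkeally, Bar-Lev, Marcovich and Yaakobi [12]. They have redundancy $O(n\alpha^{1/3})$ for $L\ge\log n+3\log\log n+O(1)$. The conference version [13] states $O(n\alpha^{1/5})$ assuming only $\alpha\to0$.
- Chang, Chrisnata, Ezerman and Kiah [4] showed that the rate vanishes for $L\le(1-\varepsilon)\log n$. Their counting bound is trivial when $\alpha\to0$, and in that range I know of no earlier lower bound on $r(n,L)$ that tends to infinity. For binary repeat-free codes only, [8, Lemma 2] gives the lower bound $\Omega(n^2/(L2^L))$.

### New results

**Theorem 1.** *Suppose $L-\log n\to\infty$ and $2\log n-L\to\infty$; equivalently, $\alpha\to0$ and $\Lambda\to\infty$. Then:*

*(a) $r(n,L)=(1+o(1))\Lambda/\ln q$.*

*(b) There are efficient codes with redundancy $(1+o(1))\Lambda/\ln q$.*

*(c) Every code consisting of repeat-free words has redundancy at least $(2-o(1))\Lambda/\ln q$.*

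For example, take $q=2$ and $L=a\log n$ with $1<a<2$. The redundancy of efficient codes drops from $O(n^{(4-a)/3})$ to $(1+o(1))\,n^{2-a}/(4\ln2)$, and no code does better.

**Theorem 2.** *If $q^L\ge16qLn$, there is an efficient code of size at least*
$$q^n\exp\bigl(-(1+O(L\alpha+L/n))\Lambda\bigr).$$

**Corollary 3.** *(a) For $q=2$ and large $n$, there are efficient codes with one redundant bit for $L\ge2\log n-1$, and with two redundant bits for $L\ge2\log n-2$.*

*(b) The optimal rate tends to $1$ if and only if $L-\log n\to\infty$.*

The intuition for the constant is as follows. A random word has about $2\Lambda$ maximal repeats of length at least $k$. Each one roughly doubles the number of words with the same spectrum. This suggests
$$P(n,L)/q^n\approx\mathbb E\,2^{-\mathrm{Poisson}(2\Lambda)}=e^{-\Lambda}.$$
For bounded $\Lambda$, the Poisson law and the link with Euler circuits were developed in [1, 2]. Here $\Lambda$ may be almost linear in $n$, so we need large-deviation estimates instead.

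Sections 2–4 construct the codes, Section 5 proves the converse, and Section 6 assembles the results.

**Notation.** We write $x[s,t]=x_s\cdots x_t$. An *$\ell$-window* is a length-$\ell$ substring at a given position. Let $R_\ell(x)$ be the number of $\ell$-windows of $x$ that equal an earlier one. This is the number of $\ell$-windows minus the number of distinct ones. The letter $X$ denotes a uniformly random word of $\Sigma^n$. Entropy $H$ is in nats. Other notation is local to each section.

## 2. Two enumeration lemmas

These lemmas combine enumerative coding [5] with the method of conditional expectations [10]. In both, $N\le n$.

**Lemma 4.** *Let $V$ be a rational-valued function on words of length at most $N$, computable in polynomial time. Suppose $V(p)\le\sum_{a\in\Sigma}V(pa)$ whenever $|p|<N$.*

*Then there is an injection $z\mapsto(y,z')$ from the integers $0\le z<V(\varnothing)$ to pairs with $y\in\Sigma^N$ and integer $0\le z'<V(y)$. Moreover, $V$ is positive on every prefix of $y$. The injection and its inverse are computable in polynomial time.*

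*Proof.* Put $K(p)=\lceil\max(V(p),0)\rceil$, so that $K(p)\le\sum_aK(pa)$. Given $p$ and $0\le z<K(p)$, there is a unique letter $a$ with
$$0\le z-\sum_{a'<a}K(pa')<K(pa).$$
Replace $p$ by $pa$ and $z$ by this difference. Start at the empty word and repeat $N$ times. The inverse adds the subtracted sums back. ∎

**Lemma 5.** *Let $Y$ be a random word in $\Sigma^N$, and let $F:\Sigma^N\to\mathbb R$ be polynomially bounded. For a prefix $p$ of positive probability, put*
$$\Phi(p)=H(Y\mid p)+\mathbb E[F(Y)\mid p],$$
*where we condition on $Y$ beginning with $p$. Suppose that in polynomial time we can test whether $p$ has positive probability and approximate $\Phi(p)$ to within $1/(10N)$.*

*Then there is an injection $z\mapsto(y,z')$ from the integers $0\le z<e^{\Phi(\varnothing)-2}$ to pairs with $y\in\Sigma^N$ and integer $0\le z'<e^{F(y)}$. It and its inverse are computable in polynomial time.*

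*Proof.* Let $\pi_a$ be the probability that $a$ follows $p$. By the chain rule and Jensen's inequality,
$$\Phi(p)=\sum_{a:\pi_a>0}\pi_a\bigl(\Phi(pa)-\ln\pi_a\bigr)\le\ln\sum_{a:\pi_a>0}e^{\Phi(pa)}.$$
Put $V(p)=0$ if $p$ has probability zero. Otherwise compute, by a fixed procedure, a rational $V(p)$ with
$$\Phi(p)-\frac{N-|p|+1}{N}\le\ln V(p)\le\Phi(p)-\frac{N-|p|}{N}.$$
Then $V(p)\le\sum_aV(pa)$, $V(\varnothing)\ge e^{\Phi(\varnothing)-2}$ and $V(y)\le e^{F(y)}$. Apply Lemma 4. ∎

## 3. Sorted words: proof of Theorem 2

Call $x\in\Sigma^n$ *sorted* if

1. its first and last $k$-windows differ, and
2. for each $v\in\Sigma^k$, the letters following the successive occurrences of $v$ are nondecreasing.

A sorted word is recovered from its spectrum greedily. By condition 1, its first $k$-window is the unique word that is a prefix of more reads than it is a suffix of. By condition 2, the next read is always the smallest unused read beginning with the current last $k$ letters.

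It remains to encode into sorted words. We use a weight function in the spirit of Miller [9].

**Bad events.** For $1\le s<o\le n-k$, let $E_{s,o}$ be the event
$$X[s,s+k-1]=X[o,o+k-1]\quad\text{and}\quad X_{s+k}>X_{o+k}.$$
We say that it *opens* at $o$. One more bad event, $X[1,k]=X[n-k+1,n]$, opens at $n-k+1$. The word $X$ is sorted exactly when no bad event occurs. An event $E$ opening at $o(E)$ is determined by the first $\min(o(E)-1+L,\,n)$ letters.

For a prefix $p$ of length $t<n$, put $\nu(p)=p_1+\dots+p_t+qL$. We claim that
$$\sum_{E:\,o(E)=t+1}\Pr[E\mid p]\le q^{-L}\nu(p).\tag{1}$$
Each event in the sum requires each of $X_{t+1},\dots,X_{t+k}$ to equal a specified earlier letter. This has probability $q^{-k}$. If $s+k\le t$, then $E_{s,t+1}$ also requires $X_{t+1+k}<p_{s+k}$, so its conditional probability is $p_{s+k}q^{-L}$. At most $L$ other events open at $t+1$. This proves (1).

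**The weight function.** For $|p|=t\le n$, let
$$J(p)=\sum_{\tau=t}^{n-1}\mathbb E\bigl[\nu(X[1,\tau])\mid p\bigr].$$
Then $2J(p)$ is an integer of size $O(n^2)$, and $J(p)=0$ if $t=n$. For $t<n$,
$$J(p)-J(pa)=\nu(p)+(n-1-t)\Bigl(\frac{q-1}2-a\Bigr)\le2qn.\tag{2}$$
Put
$$\theta=1+16qL\alpha\le2,\qquad \beta=\Bigl(1-\frac{\theta}{2q^L}\Bigr)^{-1},\qquad W(p)=\beta^{-2J(p)}.$$
We have $\theta q^{-L}/2\le\ln\beta\le2q^{-L}$. By (2) and convexity,
$$\frac1q\sum_aW(pa)\ge W(p)\beta^{2\nu(p)}\ge W(p)\bigl(1+\theta q^{-L}\nu(p)\bigr).\tag{3}$$
Also by (2), if $p'$ extends $p$ by at most $L$ letters, then
$$W(p')\le e^{8qL\alpha}W(p)\le\theta W(p).\tag{4}$$

Define
$$V(p)=q^{n-|p|}\Bigl(W(p)-\theta\sum_{E:\,o(E)\le|p|}W\bigl(p[1,o(E)-1]\bigr)\Pr[E\mid p]\Bigr).$$
Each bad event consists of equalities between letters and at most one inequality. Thus $V(p)$ is a rational number computable in polynomial time. Since $\Pr[E\mid p]$ is the average of the numbers $\Pr[E\mid pa]$, inequalities (1) and (3) give $V(p)\le\sum_aV(pa)$.

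Apply Lemma 4 with $N=n$. We have $V(y)\le1$ for $|y|=n$, so $z'=0$ and the map $z\mapsto y$ is injective.

Suppose that a bad event $E$ holds for an output $y$. Let $p$ be the prefix of $y$ of length $\min(o(E)-1+L,\,n)$. Then $\Pr[E\mid p]=1$, so (4) gives $V(p)\le0$, contrary to Lemma 4. Hence every output is sorted.

The number of messages is at least $V(\varnothing)=q^n\beta^{-2J(\varnothing)}$. Finally,
$$J(\varnothing)\le\frac{(q-1)n^2}4+qLn,\qquad 2\ln\beta=(1+O(L\alpha))q^{-L}.$$
This proves Theorem 2. ∎

## 4. Short reads

Theorem 2 does not apply when $\alpha$ tends to zero slowly. This section covers that case.

**Proposition 6.** *If $\alpha\to0$ and $\alpha\ge n^{-1/10}$, there is an efficient code of size at least $q^ne^{-(1+o(1))\Lambda}$.*

The decoder will walk backwards through the codeword. Where the previous letter is ambiguous, it needs side information. The encoder pushes this information onto the part of the message that is not yet written, using an integer as a stack, as in asymmetric numeral systems [6].

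The codeword is written in blocks. Each block is chosen, through Lemma 5, from a Markov source that makes ambiguities about half as frequent as in a uniform word. The source is doubly stochastic, which lets us compute its costs however slowly $\alpha$ tends to zero.

Assume $n$ is large, and put
$$j=\bigl\lfloor\tfrac12\log(1/\alpha)\bigr\rfloor,\qquad h=k-j,\qquad T=\lceil n^{1/4}/j\rceil,\qquad B=k+jT.$$
Then $j\to\infty$, $j\le L/20$, $B\sim n^{1/4}$, and
$$nq^{-h}=\alpha q^{j+1}\le q^{1-j}.\tag{5}$$

### 4.1 A source for the next block

Let $x$ be the word written so far, of length $t$ with $L\le t\le n$. Let $S$ be the *set* of its reads. For $c\in\Sigma$ and $v\in\Sigma^k$, put
$$g(cv)=\#\{c'\ne c:\ c'v\in S\}.$$
For $y\in\Sigma^B$, define:

- $G(y)$, the sum of $g$ over the $L$-windows of $y$;
- $Z(y)$, the number of $h$-windows of $y$ that occur in $x$;
- $C(y)$, the number of pairs of equal $h$-windows in $y$.

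**Lemma 7.** *There is a random word $Y\in\Sigma^B$, whose law depends only on $S$, such that*
$$H(Y)-(\ln2)\,\mathbb EG(Y)\ge B\ln q-\frac B{q^k}\Bigl(\frac{(q-1)t}{2q}+\frac{9n}j+2R_h(x)\Bigr),\tag{6}$$
$$\mathbb EZ(Y)\le2Bq^{1-j},\qquad \mathbb EC(Y)\le1.\tag{7}$$
*It is generated by a time-dependent Markov chain with polynomially many states and polynomial-time computable rational transition probabilities.*

*Proof.* **Construction.** For $u\in\Sigma^h$ and $b,a\in\Sigma^j$, the word $bua$ has exactly $j$ windows of length $L$. Let $f(b,a)=f_u(b,a)$ be the sum of $g$ over them. With uniform averages, put
$$f_1(b)=\mathbb E_af,\qquad f_2(a)=\mathbb E_bf,\qquad \mu_u=\mathbb E_{b,a}f.$$
If $f_u$ takes only the values $0$ and $1$, define
$$\rho_u(b,a)=1-\tfrac12\bigl(f(b,a)-f_1(b)-f_2(a)+\mu_u\bigr).$$
Otherwise let $\rho_u\equiv1$. In both cases $0\le\rho_u\le2$, and every row and column of $\rho_u$ has average $1$.

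Start $Y$ with $k$ uniform letters, and then perform $T$ steps. In a step, write the last $k$ letters as $bu$ and append $a\in\Sigma^j$ with probability $q^{-j}\rho_u(b,a)$. Letter by letter, this process needs to remember at most $k+j$ letters, and $q^{k+j}\le n^2$.

Since the column averages are $1$, the last $k$ letters are uniform after every step. So at every step the word $bua$ has law $q^{-k-j}\rho_u(b,a)$. Each $L$-window of $Y$ belongs to exactly one step. Therefore
$$H(Y)-(\ln2)\,\mathbb EG(Y)=B\ln q-Tq^{-h}\sum_u\kappa_u,\qquad \kappa_u=\mathbb E_{b,a}\bigl[\rho_u\ln(2^{f}\rho_u)\bigr].\tag{8}$$

**Bounding $\kappa_u$.** Suppose $f$ is $\{0,1\}$-valued. Put $w=2^{-f}=1-f/2$, so that $w\ge1/2$ and $\rho_u-w=(f_1+f_2-\mu_u)/2$. Using $\ln s\le s-1$,
$$\kappa_u\le\mathbb E(\rho_u-w)+\mathbb E\frac{(\rho_u-w)^2}{w}\le\frac{\mu_u}2+\frac{\mathbb Ef_1^2+\mathbb Ef_2^2}2.\tag{9}$$
Since $0\le f_1,f_2\le1$, this gives $\kappa_u\le3\mu_u/2$. If $f$ is not $\{0,1\}$-valued, then $\kappa_u=\mu_u\ln2$, which is also at most $3\mu_u/2$.

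Let $d_u$ be the number of occurrences of $u$ in $x$. For each $i\le j$, at most $d_u$ words of $S$ contain $u$ at the offset it has in the $i$-th window of $bua$. Each of them contributes $(q-1)q^{-j-1}$ to $\mu_u$. Hence $\mu_u\le d_u\,jq^{-j}$, and
$$\kappa_u\le\mu_u/2+d_u\,jq^{-j}.\tag{10}$$

For $d_u=1$ we need a better bound. Align $bua$ with the unique occurrence of $u$ in $x$. The value of $g$ on the $i$-th window is $\mathbf 1[b\in A_i]\,\mathbf 1[a\in A_i']$, where:

- $b\in A_i$ means that $b$ agrees with $x$ in its last $j-i$ letters and disagrees in the letter before them;
- $a\in A_i'$ means that $a$ agrees with $x$ in its first $i$ letters.

Either set is empty if the required letters of $x$ do not exist. The sets $A_i$ are disjoint, so $f$ is $\{0,1\}$-valued. The densities of $A_i$ and $A_i'$ are at most $q^{-(j-i)}$ and $q^{-i}$. The triangle inequality in $L^2$ gives
$$\|f_1\|_2\le\sum_{i=1}^jq^{-(j-i)/2}q^{-i}\le(1+\sqrt2)q^{-j/2},$$
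$$\|f_2\|_2\le\sum_{i=1}^jq^{-(j-i)}q^{-i/2}\le(2+\sqrt2)q^{-j/2}.$$
By (9), $\kappa_u\le\mu_u/2+9q^{-j}$ when $d_u=1$.

Use this bound for the at most $n$ words with $d_u=1$, and use (10) for all others. We also have
$$q^{-h}\sum_u\mu_u=j(q-1)|S|q^{-L},\qquad |S|\le t,\qquad \sum_{u:\,d_u\ge2}d_u\le2R_h(x).$$
Substituting in (8) and using $jT\le B$ gives (6).

**Proof of (7).** Every $h$-window of $Y$ lies within the word $bua$ of some step. Its law therefore has density at most $2$ relative to the uniform law. By (5), $\mathbb EZ(Y)\le2Bnq^{-h}\le2Bq^{1-j}$.

Now fix two $h$-windows of $Y$. View $Y$ as an initial piece followed by $T$ appended pieces. Condition on everything before the first piece that meets the later window. The pieces meeting that window have joint density at most $2^{h/j+2}$ relative to the uniform law. Under the uniform law the two windows agree with probability $q^{-h}$, even if they overlap. Since $q^h\ge n$ and $h/j=o(\log n)$,
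$$\mathbb EC(Y)\le B^2\,2^{h/j+2}q^{-h}\le n^{-1/2+o(1)}\le1.\qquad∎$$

### 4.2 The side information

Let $x'=xy$ with $y\in\Sigma^B$. Call the positions $t<\tau\le t+B$ *new*. The *candidates* at a new position $\tau$ are the letters $c$ such that $c\,x'[\tau-k+1,\tau]$ occurs in $x'[1,\tau]$.

Let $\delta_\tau$ be the number of candidates. The true letter $x'_{\tau-k}$ is one of them; let $\iota_\tau\in\{0,\dots,\delta_\tau-1\}$ be its rank. Put $\Delta=\prod_\tau\delta_\tau\le q^B$.

**Lemma 8.** *We have*
$$\Delta\le2^{G(y)}q^{2k+C(y)},\qquad R_h(xy)\le R_h(x)+Z(y)+2k+C(y).$$

*Proof.* Call a new position $\tau$ *exceptional* if $\tau\le t+k$, or if the $h$-window ending at $\tau$ equals one ending at an earlier new position.

Beyond the first $k$ new positions, at most $C(y)$ exceptional positions repeat a window ending after $t+k$. The others have pairwise distinct windows, each equal to one of the first $k$ new windows. So there are at most $2k+C(y)$ exceptional positions.

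Let $\tau$ be non-exceptional. The read $e$ ending at $\tau$ lies in $y$, and every false candidate comes from $S$. Hence $\delta_\tau=1+g(e)\le2^{g(e)}$. Also, the $h$-window ending at $\tau$ can equal an earlier window only if it occurs in $x$.

Each exceptional position contributes a factor of at most $q$ to $\Delta$ and at most $1$ to $R_h$. Both bounds follow. ∎

### 4.3 The encoder

**Preamble.** Let $N=\lceil\log_2(2q^{B+k})\rceil$ and $d=\lceil L/2\rceil$. Fix distinct *flags* $e_s=1^d0w_s\in\Sigma^L$ for $1\le s\le N$. They exist because $q^{L-d-1}=\Omega(\sqrt n)$. Every codeword starts with
$$0^Le_10^Le_2\cdots0^Le_N0^L,$$
which has length $t_0=(2N+1)L=O(n^{1/4}\log n)$.

**Rounds.** Put $I=\lfloor(n-2t_0)/B\rfloor$ and $t_i=t_0+iB$. For $0\le i\le I$ and $|x|=t_i$, define
$$\Gamma_i=B\ln q+B\sum_{s=i}^{I-1}\Bigl(\ln q-\frac{(q-1)t_s}{2q^L}-\frac\alpha{\sqrt j}\Bigr),$$
$$\gamma_i=\frac{2(I-i)B}{q^k},\qquad \Psi_i(x)=\Gamma_i-\gamma_iR_h(x).$$
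Note that $\gamma_i\le2q\alpha$. Since $R_h(x)\le n$, every such $x$ satisfies
$$\Psi_i(x)\ge B\ln q+(I-i)B(\ln q-O(\alpha))\ge B\ln q.\tag{11}$$

After $i$ rounds the encoder holds a word $x$ of length $t_i$ and an integer $z$ with
$$0\le z<2e^{\Psi_i(x)}.\tag{12}$$
Initially $x$ is the preamble and $z$ is the message. For $i<I$, take $Y$ from Lemma 7 and put
$$F(y)=\Gamma_{i+1}-\gamma_{i+1}\bigl(R_h(x)+Z(y)+2k+C(y)\bigr)-G(y)\ln2-(2k+C(y))\ln q.$$
Lemma 8 gives
$$\Delta\,e^{F(y)}\le e^{\Psi_{i+1}(xy)}.\tag{13}$$
By (6), (7) and $\gamma_i=\gamma_{i+1}+2Bq^{-k}$,
$$H(Y)+\mathbb EF(Y)\ge\Psi_i(x)+\frac{\alpha B}{\sqrt j}-O\Bigl(\frac{\alpha B}j+k\Bigr)\ge\Psi_i(x)+3.\tag{14}$$
The last inequality uses $j\to\infty$ and $\alpha B\ge n^{0.15}$.

The function $F$ is a sum of polynomially many terms, each depending on at most two windows of length at most $L$. The conditional entropy of $Y$ is a sum of expected one-letter entropies. So the quantities required in Lemma 5 can be computed by multiplying transition matrices of polynomial size.

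By (12) and (14), Lemma 5 maps $z$ to a pair $(y,z')$ with $0\le z'<e^{F(y)}$. This injection depends only on $i$ and $S$, because these data determine $Y$, $G$, $Z$ and $R_h(x)$.

Append $y$ to $x$ and set $z\leftarrow z'$. Then, for $\tau=t_i+1,\dots,t_{i+1}$ in order, set
$$z\leftarrow\delta_\tau z+\iota_\tau.$$
By (13) and (11), the result is less than
$$\Delta(e^{F(y)}+1)\le e^{\Psi_{i+1}(xy)}+q^B\le2e^{\Psi_{i+1}(xy)}.$$
Thus (12) is preserved.

**Tail.** After $I$ rounds we have $z<2q^B$. Write the pair consisting of $z$ and the last $k$ letters of $x$ as $N$ bits. Append the tail
$$\zeta=0^Le_1'0^Le_2'\cdots0^Le_N'0^L0\cdots0,\qquad e_s'\in\{e_s,0^L\},$$
padded so that the codeword has length $n$. Its spectrum is the multiset sum $M_L(x0^k)+M_L(\zeta)$.

In $\zeta$, the word $1^d$ occurs only at the start of a slot holding a flag. So $e_s$ occurs once in $\zeta$ if $e_s'=e_s$, and otherwise not at all. Choose $e_s'$ so that the multiplicity of $e_s$ in the whole spectrum has the parity of the $s$-th bit.

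### 4.4 Decoding and code size

The decoder reads the $N$ parities, and so learns the final $z$ and the last $k$ letters of $x$. It removes the $k$ reads that straddle $x$ and $\zeta$.

Suppose that for some $\tau>t_0$ the decoder knows $x[\tau-k+1,\tau]$, the current $z$, and the multiset
$$M_L(x[1,\tau])+M_L(\zeta).$$
Every read of $\zeta$ occurs in the preamble. So the support of this multiset is exactly the set of reads of $x[1,\tau]$, and the decoder can list the candidates at $\tau$.

It computes $\iota_\tau=z\bmod\delta_\tau$, which gives $x_{\tau-k}$. It replaces $z$ by $\lfloor z/\delta_\tau\rfloor$, removes the read ending at $\tau$, and moves to $\tau-1$.

After $B$ such steps it knows the block $y$, the integer $z'$, and the set $S$ used in that round. It then inverts the injection of Lemma 5. Undoing all the rounds recovers the message.

It remains to count the messages. We have $B\sum_{s<I}t_s\le n^2/2$ and $IB\ge n-2t_0-B$. So for the preamble $x$,
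$$\Psi_0(x)\ge n\ln q-\Lambda-\frac{\alpha n}{\sqrt j}-O(n^{1/4}\log n)=n\ln q-(1+o(1))\Lambda,$$
because $\Lambda=(q-1)\alpha n/4\ge n^{0.9}/4$. This proves Proposition 6. ∎

## 5. The converse

Assume the hypotheses of Theorem 1. Put $\lambda=2\Lambda$ and $m_0=\lceil\lambda\rceil$, so that $\lambda\to\infty$ and $\lambda=o(n)$. Fix $0<\varepsilon<1/10$. In this section constants may depend on $\varepsilon$, and $n$ is large.

Let $\ell$ be the least integer with $q^\ell\ge n/\varepsilon$, and put
$$\beta=\frac n{q^\ell}\in\Bigl(\frac\varepsilon q,\varepsilon\Bigr],\qquad D=\Bigl\lfloor\frac{\varepsilon\beta n}{40m_0}\Bigr\rfloor,\qquad j=k-\ell.$$
Both $D$ and $q^j$ are $\Theta(n/\lambda)$. Hence $D\to\infty$, $j\to\infty$ and $j=o(D)$.

A *switch* of $x\in\Sigma^n$ is a pair of *endpoints* $k\le s<t<n$ with
$$x[s-k+1,s]=x[t-k+1,t],\qquad x_{s+1}\ne x_{t+1}.$$
A family of $m$ switches is *separated* if its $2m$ endpoints are pairwise at distance at least $D$. Let $m(x)$ be the largest $m\le m_0$ for which $x$ has a separated family of $m$ switches.

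We show that $m(X)$ is rarely small. We then show that $x$ usually shares its spectrum with about $2^{m(x)}$ words or more.

### 5.1 There are many short repeats

For $\ell\le t\le n$, let $w(t)=X[t-\ell+1,t]$. Call $t$ *near* if $w(t)=w(s)$ for some $s$ with $t-D<s<t$.

**Lemma 9.** *With probability $1-e^{-\omega(\lambda)}$, we have $R_\ell(X)\ge(1-3\varepsilon)\beta n/2$, and at most $\varepsilon\beta n/4$ positions are near.*

*Proof.* Fix a constant $h$ with $(h+1)q^{-h}\le\varepsilon^2/(4q)$, which is less than $\varepsilon\beta/4$. Let $u(t)$ be the first $\ell-h$ letters of $w(t)$. Let $\sigma_t$ be the number of distinct words $w(s)$, $s<t$, that begin with $u(t)$.

Let $\xi_t$ indicate that $w(t)$ equals an earlier window, and put $\pi_t=\mathbb E[\xi_t\mid X[1,t-h]]$. Given $X[1,t-h]$, the word $u(t)$ and the windows $w(s)$ with $s\le t-h$ are known, while the last $h$ letters of $w(t)$ are uniform. Hence $\pi_t\ge(\sigma_t-h)q^{-h}$.

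Let $s_u$ be the number of distinct $\ell$-windows beginning with $u$, and let $p=\sum_us_u$. By Cauchy–Schwarz,
$$\sum_t\sigma_t\ge\sum_u\binom{s_u}2\ge\frac{p^2}{2q^{\ell-h}}-\frac n2.$$
Therefore
$$\sum_t\pi_t\ge\frac{p^2}{2q^\ell}-\frac{\varepsilon\beta n}4.$$

Suppose that $R_\ell(X)=\sum_t\xi_t<(1-3\varepsilon)\beta n/2$. Then $p=n-\ell+1-R_\ell(X)\ge(1-\varepsilon)n$, and so
$$\sum_t(\pi_t-\xi_t)\ge\varepsilon\beta n/4.$$
On each residue class modulo $h$, the terms $\pi_t-\xi_t$ are martingale differences bounded by $1$. By Azuma's inequality, this event has probability $e^{-\Omega(n)}=e^{-\omega(\lambda)}$.

For the second claim, note that given $X[1,t-\ell]$, the position $t$ is near with probability at most $Dq^{-\ell}\le1/\lambda$. If more than $\varepsilon\beta n/4$ positions are near, then some residue class modulo $\ell$ contains more than $\varepsilon\beta n/(4\ell)$ of them. A union bound over the classes and their subsets bounds this probability by
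$$\ell\,2^{n/\ell}\lambda^{-\varepsilon\beta n/(4\ell)}=\exp\bigl(-\Omega(n\ln\lambda/\ln n)\bigr).$$
This is $e^{-\omega(\lambda)}$, as one sees by treating $\lambda\le\sqrt n$ and $\lambda>\sqrt n$ separately. ∎

### 5.2 Short repeats extend to switches

**Lemma 10.** *For $0\le y\le1$, with the convention $0^0=1$,*
$$\mathbb E\,y^{m(X)}\le y^{m_0}+e^{-(1-y)(1-6\varepsilon)\lambda}+e^{-\omega(\lambda)}.$$

*Proof.* Extend $X$ to an infinite uniform sequence. Scan the positions $t=\ell,\dots,n-2j$, revealing letters from left to right. Keep a set of marked positions, initially empty.

At position $t$, look for $s$ with $\ell\le s\le t-D$ and $w(s)=w(t)$, such that $s$ and $t$ are both at distance at least $2D$ from all marks. If there is none, move to $t+1$. Otherwise take the least such $s$ and run a *trial*:

- Reveal letters until the first $g\ge0$ with $X_{t+g+1}\ne X_{s+g+1}$. The trial *covers* the positions $t,\dots,t+g$.
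- If $j\le g<2j$, the trial *succeeds*, and we mark $s+g$ and $t+g$.
- Resume the scan at $t+g+1$.

Stop the scan if there have been $m_0$ successes. Since $\ell+j=k$, each success gives a switch $(s+g,t+g)$ of $X[1,n]$. These switches are separated, because $2j\le D$.

Each comparison in a trial uses a fresh uniform letter. So the successive values $g_1,g_2,\dots$ are independent, with $\Pr[g_i\ge a]=q^{-a}$ for integers $a\ge0$. Here we continue the sequence with independent copies after the scan ends.

Put
$$T=\bigl\lfloor(1-5\varepsilon)(1-1/q)\beta n/2\bigr\rfloor.$$
Since $\mathbb E(g_i+1)=q/(q-1)$, Chernoff's bound shows that
$$\sum_{i\le T}(g_i+1)<(1-4\varepsilon)\beta n/2\tag{15}$$
with probability $1-e^{-\Omega(n)}$.

Assume (15) and the conclusions of Lemma 9, and suppose there are fewer than $m_0$ successes. Let $U$ be the set of positions in $[\ell,n]$ that are near, or exceed $n-2j$, or lie at distance less than $2D$ from a position that is ever marked. Then
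$$|U|\le\varepsilon\beta n/4+2j+8m_0D\le\varepsilon\beta n/2.$$

Deleting one window lowers the quantity "number of windows minus number of distinct windows" by at most one. So at least
$$R_\ell(X)-|U|\ge(1-4\varepsilon)\beta n/2$$
positions $t\notin U$ satisfy $w(t)=w(s)$ for an earlier $s\notin U$. Each such $t$ is covered by a trial: if no earlier trial covers it, a trial starts there. By (15), more than $T$ trials take place.

Thus, outside an event of probability $e^{-\omega(\lambda)}$, we have $m(X)\ge\min(m_0,Q)$, where $Q$ counts the indices $i\le T$ with $j\le g_i<2j$. The variable $Q$ is binomial with mean
$$T(q^{-j}-q^{-2j})=(1-5\varepsilon-o(1))\frac{(q-1)n^2}{2q^{L}}\ge(1-6\varepsilon)\lambda.$$
The lemma follows from $\mathbb E\,y^Q\le e^{-(1-y)\mathbb EQ}$. ∎

### 5.3 Switches give many words with the same spectrum

Regard a read as an edge of the de Bruijn graph on $\Sigma^k$, from its prefix to its suffix. Call a spectrum *fragile* if its edges can be partitioned into one walk and at least $\varepsilon\lambda$ closed walks, each closed walk having length at least $D$.

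**Lemma 11.** *At most $q^ne^{-\lambda+o(\lambda)}$ spectra are fragile.*

*Proof.* Closed walks of length $d$, up to rotation, correspond to cyclic words of length $d$. By Burnside's lemma, their number $N_d$ satisfies
$$N_d\le q^d/d+q^{d/2}\le3q^d/d.$$
If the closed walks have total length $s$, the remaining walk spells a word of length $n-s$, so it has at most $q^{n-s}$ possibilities.

Put $\theta=e^{1/\varepsilon}$. Give a multiset of $c$ closed walks the weight $\theta^{c-\varepsilon\lambda}$, which is at least $1$ when $c\ge\varepsilon\lambda$. Summing over all multisets bounds the number of fragile spectra by
$$q^n\theta^{-\varepsilon\lambda}\prod_{d=D}^n(1-\theta q^{-d})^{-N_d}\le q^ne^{-\lambda}\exp\Bigl(6\theta\sum_{d=D}^n\frac1d\Bigr).$$
Here we used $\theta q^{-D}\le1/2$. Since $n/D=O(\lambda)$, the last sum is $O(\ln\lambda)$. ∎

Let $\eta(\varepsilon)=-\varepsilon\ln\varepsilon-(1-\varepsilon)\ln(1-\varepsilon)$.

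**Lemma 12.** *If $M_L(x)$ is not fragile, then at least $2^{m(x)}e^{-\eta(\varepsilon)m_0}$ words have this spectrum.*

*Proof.* Fix a separated family of $m(x)$ switches. For a subfamily $A$, let $\tau_A$ be the permutation of positions that exchanges the endpoints of each switch in $A$.

On the positions $k,\dots,n$, draw an arc $t\to\tau_A(t)+1$ for each $t<n$. Label it with the read of $x$ ending at $\tau_A(t)+1$. The $k$-windows ending at $t$ and at $\tau_A(t)$ agree, so consecutive labels form a walk in the de Bruijn graph. Every read is used exactly once. The arcs form one path from $k$ to $n$ and some number $c(A)$ of cycles.

*Each cycle has length at least $D$.* A cycle contains an arc $t\to t'+1$ with $t'=\tau_A(t)\ne t$. By separation, it then passes through $t'+1,\dots,t'+D$. As the spectrum is not fragile, it follows that $c(A)<\varepsilon\lambda$.

*If $c(A)>0$, removing a suitable switch from $A$ lowers $c(A)$ by one.* Let $t+1$ be the least position off the path. Then $t$ is on the path, while the predecessor $\tau_A(t)$ of $t+1$ is on a cycle. So $\{t,\tau_A(t)\}$ is a switch in $A$. Removing it exchanges the successors of these two positions, which splices the cycle into the path.

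Hence every $A$ contains a subfamily $A'$ with $c(A')=0$ and $|A\setminus A'|\le\varepsilon m_0$. A given $A'$ arises from at most
$$\sum_{i\le\varepsilon m_0}\binom{m_0}i\le e^{\eta(\varepsilon)m_0}$$
families $A$. So at least $2^{m(x)}e^{-\eta(\varepsilon)m_0}$ subfamilies have no cycles. The path of each one spells a word with spectrum $M_L(x)$.

These words are distinct. The paths of two such subfamilies coincide until they first reach an endpoint $t$ of a switch $\{t,t'\}$ that belongs to just one of them. There one path appends $x_{t+1}$ and the other appends $x_{t'+1}\ne x_{t+1}$. ∎

## 6. Proofs of Theorem 1 and Corollary 3

**Proof of Theorem 1.** Let $N(x)$ be the number of words with spectrum $M_L(x)$, so that $P(n,L)=\sum_x1/N(x)$. Lemmas 11 and 12 give
$$\frac{P(n,L)}{q^n}\le e^{-\lambda+o(\lambda)}+e^{\eta(\varepsilon)m_0}\,\mathbb E\,2^{-m(X)}.$$
By Lemma 10 with $y=1/2$, the right side is at most
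$$\exp\bigl(-(1-6\varepsilon-2\eta(\varepsilon)-o(1))\Lambda\bigr).$$
Letting $\varepsilon\to0$ gives $r(n,L)\ge(1-o(1))\Lambda/\ln q$.

For the matching efficient codes, use Proposition 6 when $\alpha\ge n^{-1/10}$. Otherwise use Theorem 2, where $L\alpha+L/n\to0$. This proves (a) and (b).

A repeat-free word has $m(x)=0$. By Lemma 10 with $y=0$, there are at most $q^ne^{-(1-6\varepsilon-o(1))2\Lambda}$ such words. Letting $\varepsilon\to0$ proves (c). ∎

**Proof of Corollary 3.** (a) For $q=2$ we have $\Lambda=n^2/2^{L+2}$. If $L\ge2\log n-1$, then $\Lambda\le1/2<\ln2$. If $L\ge2\log n-2$, then $\Lambda\le1<2\ln2$. In both ranges the hypothesis of Theorem 2 holds for large $n$, and $(L\alpha+L/n)\Lambda\to0$ uniformly. So the codes of Theorem 2 have size at least $2^{n-1}$ and $2^{n-2}$ respectively.

(b) If $\alpha\to0$, then Theorem 2 and Proposition 6 give $r(n,L)=O(\alpha n)=o(n)$.

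Conversely, suppose that along a subsequence $L\le\log n+O(1)$ and $r(n,L)=o(n)$. Choose $L'\ge L$ with $L'-\log n\to\infty$ so slowly that
$$r(n,L)+\log n=o(n^2/q^{L'}).$$
The $L$-spectrum of a word is determined by its $L'$-spectrum together with its last $L'$-window. Hence $P(n,L)\le nP(n,L')$, that is, $r(n,L')\le r(n,L)+\log n$. This contradicts Theorem 1(a). ∎

**What remains open.** These results concern noiseless spectra, and I have not optimized the polynomial running times. When $L=\log n+O(1)$, Corollary 3(b) shows that the optimal rate is bounded away from $1$, but its exact value is not determined here.
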